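\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Pp}{\mathcal P}
\newcommand{\XX}{\mathfrak X}
\newcommand{\NN}{\mathfrak N}
\newcommand{\BB}{\mathfrak B}
\newcommand{\TT}{\mathbb T}
\newcommand{\V}{\mathbf V}
\newcommand{\bv}{\mathbf v}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tors}{\mathrm{tors}}

\newtheorem{theorem}{Theorem}[section]
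\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Verlinde Series Beyond the Ample Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimension of the space of sections of $L_n\otimes E^r$ on the Hilbert scheme of $n$ points on a regular surface with a smooth connected canonical curve, for $L$ sufficiently ample and $n$ up to a constant multiple of $L^2$. In most of this range the line bundle is not nef, and the dimension can differ from the Euler characteristic. The Verlinde series is an algebraic function, and the dimensions turn out to be the coefficients of a sum of $2^{r-1}$ of its conjugates. On an arbitrary surface, we identify the dimension with an Euler characteristic on a stack of rank one sheaves with torsion.
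\end{abstract}

\section{Introduction}

The Verlinde formula for a curve gives the dimensions of spaces of sections of line bundles on moduli spaces of vector bundles. For a smooth, complex, projective surface $X$, the first case of this problem concerns the Hilbert scheme $X^{[n]}$ of $n$ points. A line bundle $L$ on $X$ induces a line bundle $L_n$ on $X^{[n]}$ through the symmetric power, and we write $E=\det\Oo_X^{[n]}$. One would like to know $h^0(X^{[n]},L_n\otimes E^r)$. The quantity that is usually computed instead is the Verlinde series
\[ \V_{X,L,r}(z)=\sum_{n\ge0}z^n\,\chi(X^{[n]},L_n\otimes E^r). \]

This series is now known. Ellingsrud, G\"ottsche, and Lehn \cite{EGL} factored it into four universal series and found two of them. G\"ottsche and Mellit \cite{GM} found the third and conjectured the fourth. Cavey \cite{C2} determined all four through a formula for $\mathbb P^1\times\mathbb P^1$, and Li, Liu, and Shi \cite{LLS} proved the conjecture of G\"ottsche and Mellit. To state the result, fix $r\geq2$, write $K=K_X$, and set $z=-y(1-y)^{r^2-1}$. The equation
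\begin{equation}\label{roots}
\rho^{r-1}(1+y\rho)^{r+1}=y(1+\rho)^{r+1}
\end{equation}
has $r-1$ Puiseux series solutions $\rho_1,\dots,\rho_{r-1}$ vanishing at $y=0$. Its other solutions are $\pm y^{-1/2}$ and $\rho_i^*=1/(y\rho_i)$. Define
\[
\Phi(\rho_1,\dots,\rho_{r-1})=(1-y)^{\chi(L)}\prod_i\left(\frac{(1+y\rho_i)^{r+1}}{1-y\rho_i^2}\right)^{\chi(\Oo_X)}\prod_i(1+y\rho_i)^{-L\cdot K}\prod_{i\le l}(1-y\rho_i\rho_l)^{K^2}.
\]
Then \cite[Corollaries 1.2 and 1.3]{GM} and \cite[Theorem 1.1, (2.8), (2.10)]{LLS} give
\begin{equation}\label{verlinde}
\V_{X,L,r}(z)=\Phi(\rho_1,\dots,\rho_{r-1}).
\end{equation}

Vanishing theorems on $X^{[n]}$ turn (\ref{verlinde}) into a count of sections only in a narrow range. A pencil of degree $n$ on a smooth curve $\Gamma\subseteq X$ of genus $g$ gives a curve in $X^{[n]}$ on which $L_n\otimes E^r$ has degree $L\cdot\Gamma-r(n-1+g)$. As $L$ grows, nefness therefore forces $n=O(\sqrt{L^2})$. On the other hand, products of determinants provide sections until $n$ is roughly $L^2/2r^2$.

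Much less is known between these two bounds. For $r=0,1$ the spaces of sections are $\Sym^nH^0(L)$ and $\Lambda^nH^0(L)$. For Hirzebruch surfaces, Cavey describes the sections of ample line bundles by tuples of lattice points \cite{C2} and conjectures a description in general \cite{C1}. For K3 surfaces, the birational models of Bayer and Macr\`i \cite{BM2} show that $h^0=\chi$ for big and movable line bundles. We know of no earlier formula in this range for surfaces of general type.

Our first main result is such a formula. Fix a closed cone $\mathcal C$ whose nonzero elements are ample. For $\eps>0$, we consider the range
\begin{equation}\label{range}
c_1(L)\in\mathcal C,\qquad L^2\ge1/\eps,\qquad 1\le n\le\eps L^2 .
\end{equation}

\begin{theorem}\label{main}
Suppose that $H^1(X,\Oo_X)=0$ and that $|K|$ contains a smooth connected curve, and let $r\ge2$. There is an $\eps>0$, depending only on $X,\mathcal C,r$, such that in the range (\ref{range}) the dimension $h^0(X^{[n]},L_n\otimes E^r)$ is the coefficient of $z^n$ in
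\[ \sum_{J\subseteq\{1,\dots,r-1\}}\Phi_J, \]
where $\Phi_J$ is obtained from $\Phi(\rho_1,\dots,\rho_{r-1})$ by replacing $\rho_i$ with $\rho_i^*$ for each $i\in J$.
\end{theorem}

Theorem \ref{main} is proved in Section \ref{sec:curve}. The term $J=\varnothing$ is the Verlinde series, and the other terms measure the difference between $h^0$ and $\chi$. The full sum is invariant under permuting the $\rho_i$ and exchanging $\rho_i$ with $\rho_i^*$, so it is a \emph{rational} function of $y$. Every curve on $X$ of low degree contributes to the base locus of $L_n\otimes E^r$, yet the dimension depends only on $\chi(L)$, $\chi(\Oo_X)$, $L\cdot K$, and $K^2$. Similar sums over subsets occur in the conjectures of G\"ottsche and Kool \cite{GK} on virtual Euler characteristics in higher rank.

\begin{example}
Let $r=2$. By polarization, $H^0(X^{[n]},L_n\otimes E^2)$ is the space of forms of degree $n$ vanishing on the span of any $n-1$ points of $X\subseteq\mathbb P(H^0(L))$. Writing $y=\alpha/(1+\alpha)^2$, Theorem \ref{main} says that the number of these equations of the secant variety is the coefficient of $z^n$ in
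\[ \V_{X,L,2}(z)\left(1+(-1)^{\chi(\Oo_X)+K^2}\alpha^{K\cdot(L-3K)}\right). \]
For a smooth quintic in $\mathbb P^3$ and $L=\Oo(d)$ with $d\gg0$, we find $h^0=\chi$ for $n<5d-15$, and $h^0=\chi-(-1)^d$ for $n=5d-15$.
\end{example}

We deduce Theorem \ref{main} from our second main result, which holds on every surface. In Section \ref{sec:background} we embed $X^{[n]}$ in a derived stack $\XX$ of rank one sheaves that may have torsion, provided the torsion has small degree and sufficiently negative slope. The line bundle $L_n\otimes E^r$ extends to a determinant line bundle $\Ll$ on $\XX$.

\begin{theorem}\label{stack}
Let $X$ be any smooth projective surface and $r\ge2$. There is an $\eps>0$ such that the following holds in the range (\ref{range}). The Hilbert scheme is isomorphic in codimension one to a proper algebraic space $M\subseteq\XX$, which is a local complete intersection with rational singularities. The line bundle $\Ll$ has no higher cohomology on $M$, and
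\[ h^0(X^{[n]},L_n\otimes E^r)=\chi(M,\Ll)=\chi(\XX,\Ll). \]
\end{theorem}

The space $M$ is a Bridgeland moduli space. Such spaces were used in \cite{BHL} to find nef cones of Hilbert schemes, and rank one sheaves with torsion along a $(-1)$-curve appear in \cite{NY}. On a surface of general type these sheaves can be obstructed. The main work in Section \ref{sec:sections} is to show that the singularities of $M$ are nevertheless rational.

To compute $\chi(\XX,\Ll)$, we stratify $\XX$ by the torsion subsheaf and apply non-abelian localization \cite{HL1,HL2}. A holomorphic two-form kills the contribution of all torsion sheaves except vector bundles on the canonical curve. This is a form of cosection localization \cite{KL}, and analogous statements for Quot schemes are in \cite{OP,St}. Bundles of rank $j$ give the terms with $|J|=j$. We evaluate them by the index formula of Teleman and Woodward \cite{TW}, using integrals over $X^{[n]}$ computed in Section \ref{sec:plane}.

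\section{Background on Rank One Sheaves and Localization}\label{sec:background}

Fix a very ample divisor $H$, and set $m=\sqrt{L^2}$ and $\omega=L-K$. Implied constants, and positive constants denoted $c$, depend only on $X,H,\mathcal C,r$. We first choose $\delta>0$ small, and then $\eps$ small in terms of $\delta$. In particular $m\ge\eps^{-1/2}$ is large and $\omega$ is ample.

For a torsion sheaf $A$, write $[A]=c_1(A)$ and $\deg A=H\cdot[A]$. For torsion sheaves $A,B$ we have
\[ \omega\cdot[A]\asymp m\deg A,\qquad K\cdot[A]=O(\deg A),\qquad [A]\cdot[B]=O(\deg A\deg B). \]
Define
\[ \theta(A)=r\chi(A)+\omega\cdot[A],\qquad \nu(A)=\theta(A)/\deg A, \]
with $\nu=+\infty$ in dimension zero. The \emph{slopes} of $A$ are those of its Harder--Narasimhan factors for $\nu$. Tensoring with $H$ adds $r$ to $\nu$, and we fix $c_0\geq1$ so that tensoring with $K$ changes $\nu$ by at most $c_0/2$. We call $A$ \emph{negative} if its slopes are $\le0$, \emph{positive} if they are $>0$, and \emph{small} if $\deg A\le\delta m$. Negative sheaves are pure.

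Let $\bv$ be the numerical class of the ideal sheaf of $n$ points. If $S$ is a torsion sheaf and $\bv-S$ is the class of a torsion-free sheaf of colength $n'$ in its double dual, then Riemann--Roch gives
\begin{equation}\label{RR}
n=n'-\chi(S)-\tfrac12[S]\cdot([S]+K).
\end{equation}

\begin{lemma}\label{gap}
Let $F$ be a sheaf of class $\bv$ whose torsion subsheaf is small and negative. Let $Q=F/G$ be a torsion quotient, possibly zero, with $\deg Q\le3\delta m$ and $\theta(Q)\le c_0\deg Q$. Then $\deg Q+\deg G_\tors=O(\eps m)$, and $G/G_\tors$ has colength at most $n$.
\end{lemma}

\begin{proof}
Apply (\ref{RR}) to $S=Q\oplus G_\tors$. We have $-r\chi(S)\ge\omega\cdot[S]-c_0\deg S$, and the last term of (\ref{RR}) is $O(\delta m\deg S)$. Hence $\eps m^2\ge n\ge n'+cm\deg S$.
\end{proof}

Let $\XX$ be the derived stack of sheaves $F$ of class $\bv$, with a trivialization of $\det F$, whose torsion subsheaf is small and negative. These are open conditions, and such sheaves form a bounded family by (\ref{RR}). Thus $\XX$ is a quasi-smooth quotient stack of finite type, with tangent complex $\RHom(F,F)_0[1]$. It contains $X^{[n]}$ as an open substack. For $a\in K(X)$ set $\lambda(a)=\det R\Gamma(X,a\otimes F)^{-1}$. The line bundle $\Ll=\lambda(L+(r-1)\Oo_X)$ restricts to $L_n\otimes E^r$ on $X^{[n]}$.

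Let $M\subseteq\XX$ consist of the sheaves with no nonzero small negative quotient. By Lemma \ref{gap},
\begin{equation}\label{positive}
\text{if $F\in M$, then every torsion quotient of $F$ of degree at most $3\delta m$ is positive.}
\end{equation}

Recall that a $\Theta$-stratum in a stack of sheaves is a union of components of the stack of filtered objects that embeds as a closed substack. Its center $Z$ parametrizes the associated graded objects. Let $\TT^+$ and $\TT^-$ be the parts of the ambient tangent complex on $Z$ of positive and negative weight. For a filtration $0\to F'\to F\to F''\to0$, these are
\[ \TT^+=\RHom(F'',F')[1],\qquad \TT^-=\RHom(F',F'')[1]. \]

\begin{theorem}[{\cite[Theorem 5.1]{HL1}, \cite{HL2}}]\label{NAL}
Let $\mathfrak S$ be a $\Theta$-stratum with center $Z$ in a quasi-smooth derived quotient stack $\mathfrak Y$ of finite type. For a perfect complex $\mathcal F$, set
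\[ \mathcal F_Z=\mathcal F|_Z\otimes\Sym\left(\TT^-\oplus(\TT^+)^\vee\right)\otimes\det\TT^-[-\rk\TT^-]. \]
Then $\chi(\mathfrak Y,\mathcal F)=\chi(\mathfrak Y\setminus\mathfrak S,\mathcal F)+\chi(Z,\mathcal F_Z)$, and the cohomology on the left is finite-dimensional whenever the cohomology on the right is.
\end{theorem}

Only the weight zero part of $\mathcal F_Z$ contributes, and this part is perfect.

Let $\NN_\tau$ be the derived stack of negative sheaves of numerical class $\tau$. It is a finite union of Harder--Narasimhan strata for the polarization $\omega$, whose centers have projective good moduli spaces. By Theorem \ref{NAL}, perfect complexes on $\NN_\tau$ have finite-dimensional cohomology. The same then holds for coherent sheaves. Indeed, $\NN_\tau$ is the quotient of a quasi-affine derived scheme by a reductive group, so it has finite cohomological dimension and enough vector bundles.

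The next statement uses that $M$ is proper, which is proved independently in Proposition \ref{proper}.

\begin{proposition}\label{strata}
We have
\[ \chi(M,\Ll)=\chi(\XX,\Ll)=\sum_\tau\chi\left(X^{[n']}\times\NN_\tau,\Ll_Z\right). \]
The sum is over the classes $\tau$ of small sheaves, including zero, and $n'$ is given by (\ref{RR}). The complex $\Ll_Z$ is formed from $F'=T\in\NN_\tau$ and $F''=I_W\otimes(\det T)^{-1}$, with $W\in X^{[n']}$.
\end{proposition}

\begin{proof}
The torsion subsheaf $T$ of $F$ is the unique torsion subsheaf maximizing $(\deg,\chi)$ in lexicographic order. On the open locus where this maximum is at most a given pair, consider the relative Quot scheme of subsheaves with exactly those invariants. It is projective. Since $\Hom(T,F/T)=0$, each fiber is empty or one reduced point, so it embeds as a closed substack. The sheaf $T\oplus F/T$ lies in the same locus. We therefore obtain a $\Theta$-stratification, and Theorem \ref{NAL} gives the second equality.

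If $Q_1,Q_2$ are small negative quotients of $F\in\XX$, then the image of $F$ in $Q_1\oplus Q_2$ is negative, and it is small by Lemma \ref{gap}. Hence $F$ has a largest small negative quotient $Q=F/G$. It is the unique small quotient maximizing $(-\theta,\deg)$. Lemma \ref{gap} also shows that $G\oplus Q\in\XX$ and that $G$ has no nonzero small negative quotient, so $\Hom(G,Q)=0$. As before we obtain a $\Theta$-stratification, now with open stratum $M$.

On a center with $Q\ne0$, scale $Q$ with weight one. The symmetric algebra in $\Ll_Z$ has weights $\ge0$. The weight of $\Ll\otimes\det\TT^-$ is
\[ -\theta(Q)-K\cdot[Q]-\chi(G,Q)\ge\omega\cdot[Q]/r-K\cdot[Q]-[Q]^2>0. \]
These centers contribute nothing, which proves the first equality.
\end{proof}

\section{Global Sections}\label{sec:sections}

In this section we prove Theorem \ref{stack} by applying Kawamata--Viehweg vanishing on $M$. We begin with the positivity that this requires.

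\begin{proposition}\label{proper}
The classical truncation of $M$ is a proper algebraic space, and $\Ll\otimes\lambda(K-\Oo_X)^{-1}$ is nef on it.
\end{proposition}

\begin{proof}
Write $\ch^{K/2}=e^{-K/2}\ch$, $a=\omega\cdot\ch_1^{K/2}/\omega^2$, and $b=\ch_2^{K/2}/\omega^2$. In this proof the slope of a torsion-free sheaf is $a/\rk$. For $t>0$ there is a stability condition $\sigma_{s,t}$ \cite{AB} with central charge
\[ \mathsf Z=-b+sa-\tfrac12(s^2-t^2)\rk+i(a-s\rk). \]
Its heart $\mathcal A_s$ consists of the two-term complexes for which $\mathcal H^{-1}$ is torsion-free with slopes $\le s$ and the torsion-free part of $\mathcal H^0$ has slopes $>s$. Because walls are nested \cite{Ma}, an object with $\operatorname{Im}\mathsf Z>0$ that is semistable at $(s,t)$ stays semistable along the semicircle through $(s,t)$ centered at $s-\operatorname{Re}\mathsf Z/\operatorname{Im}\mathsf Z$.

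Set $s_0=-1/r$ and $\zeta=b-s_0a+\frac12(s_0^2-R^2)\rk$, where $R>0$ is determined by $\zeta(\bv)=0$. On torsion sheaves $\zeta=\theta/(r\omega^2)$. Let $s_\pm=s_0\pm R$ and $h=a-s_+\rk$. For classes of rank one,
\begin{equation}\label{zeta}
2\zeta=h\cdot(a-s_-)-(a^2-2b),
\end{equation}
and $a^2-2b\ge0$ for torsion-free sheaves by the Hodge index theorem. Since $a(\bv)=O(1/m)$ and $b(\bv)=O(\eps)$, we get $R=1/r+O(\sqrt\eps)$ and $h(\bv)=O(\eps)$. Let $\sigma=\sigma_{s_0,R}$, for which $\operatorname{Re}\mathsf Z=-\zeta$, and let $\sigma'=\sigma_{s_0,t}$ for $t$ slightly less than $R$. At $\sigma'$, a torsion sheaf with $\theta\le0$ has smaller phase than $\bv$.

Suppose that $F$ is $\sigma'$-semistable of class $\bv$, with trivial determinant. It is $\sigma$-semistable, so it lies in $\mathcal A_s$ for $s_-<s<s_+$. Therefore
\[ h(\bv)\ge2R\rk\mathcal H^{-1}(F)+\omega\cdot[\mathcal H^0(F)_\tors]/\omega^2, \]
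and $F$ is a sheaf with small torsion. Its torsion subsheaves are subobjects in $\mathcal A_{s_0}$, and its small quotients are quotients in $\mathcal A_{s_0}$. Semistability now gives $F\in M$.

Conversely let $F\in M$, with torsion $T$. Then $\zeta(F/T)\ge0$, so $h(F/T)\ge0$ by (\ref{zeta}). Thus $h\ge0$ on all quotient sheaves of $F$. Suppose that $G$ is a nonzero proper subobject of $F$ in $\mathcal A_{s_0}$ that is $\sigma$-semistable with $\zeta(G)\ge0$. It is a sheaf, and the kernel $G_0$ of the map of sheaves $G\to F$ is torsion-free with slopes $\le s_0$. Unless $G$ has finite length, its semicircle has center $\ge s_0$ and radius $\ge R$. In either case
\[ 0\le h(G)\le-R\rk G_0+h(\bv), \]
so $G_0=0$. If $G$ had rank one, then $F/G$ would be small because $h(F/G)\le h(\bv)$. It would then be positive, contradicting $\zeta(G)\ge0$. So $G$ is torsion and $\zeta(G)=0$. Hence $F$ is $\sigma$-semistable and $\sigma'$-stable.

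Properness follows from \cite[Section 7]{AHLH}. By the positivity lemma \cite{BM1}, the class that takes the value $-\zeta(Rp_{X*}(F|_{\Gamma\times X}))$ on a curve $\Gamma\to M$ is nef. Now $r\omega^2\zeta=\chi(a'\otimes-)$ for a rational class $a'$ of rank $r$ with $c_1(a')=L-K$. The nef class is therefore a positive multiple of $\lambda(a')$. Since $\lambda$ is trivial on the class of a point, this proves the proposition.
\end{proof}

The singularities of $M$ will be controlled by the following criterion. Detecting rational singularities by counting jets over finite fields goes back to \cite{AA}.

\begin{lemma}\label{quadrics}
Let $V$ be an $e$-dimensional vector space of quadratic forms on $\C^p$. Suppose that every subspace $S\subseteq V$ contains a form of rank at least $10\dim S$. Then $V$ cuts out a complete intersection of codimension $e$ with rational singularities.
\end{lemma}

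\begin{proof}
Let $R=\C[t]/t^k$. View $\phi\in V\otimes R$ as a symmetric map $R^p\to R^p$, and let $\ell(\phi)$ be the length of its image. We claim that the locus where $\ell(\phi)=\ell$ has dimension at most $2\ell/5$.

Its tangent space at $\phi$ lies in $S=\{\psi:\psi(\ker\phi)\subseteq\operatorname{im}\phi\}$. Let $S_i\subseteq V$ be the graded pieces of $S$ for the filtration by order in $t$. Let $\mu_a$ be the number of elementary divisors $t^b$ of $\phi$ with $b\le a$, so that $\ell=\mu_0+\dots+\mu_{k-1}$. The graded piece of $\ker\phi$ in degree $a$ has codimension $\mu_{k-1-a}$. If $a+i<k$, then $S_i$ maps it into the graded piece of $\operatorname{im}\phi$ in degree $a+i$, which has dimension $\mu_{a+i}$. Taking $a=\lfloor(k-1-i)/2\rfloor$ gives
\[ 10\dim S_i\le\mu_{\lceil(k-1+i)/2\rceil}+\mu_{\lfloor(k-1+i)/2\rfloor}. \]
Summing over $i$ gives $10\dim S\le4\ell$, as claimed.

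The scheme $\mathcal J_k$ of $R$-points of the zero locus is cut out by $ek$ quadrics in $pk$ variables. Their linear combinations are the coefficients of $t^{k-1}$ in the forms $\phi\in V\otimes R$, and these have rank $\ell(\phi)$. Spread out and specialize to a finite field of odd characteristic, preserving the dimensions and geometric components of these loci. A quadratic form of rank $\ell$ over $\mathbb F_q$ has normalized Gauss sum of absolute value $q^{-\ell/2}$. Hence
\[ \#\mathcal J_k(\mathbb F_q)=q^{(p-e)k}\Big(1+O\Big(\sum_{\ell\ge1}q^{2\ell/5-\ell/2}\Big)\Big)\qquad\text{as }q\to\infty. \]
Every component of $\mathcal J_k$ has dimension at least $(p-e)k$. By Lang--Weil, $\mathcal J_k$ is irreducible of exactly that dimension. The cases $k=1,2$ show that the zero locus is a generically smooth, hence reduced, complete intersection. A complete intersection variety whose jet schemes are all irreducible has rational singularities \cite[Theorem 0.1]{Mu}.
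\end{proof}

To verify the hypothesis we need bounds on Ext groups. For a torsion sheaf $A$, set
\[ \|A\|_+=\deg A+\max_{A'\subseteq A}\theta(A'),\qquad \|A\|_-=\deg A+\max_{A\twoheadrightarrow A''}(-\theta(A'')), \]
and $\|A\|=\|A\|_++\|A\|_-$. We abbreviate $A\otimes K$ to $AK$. Let $F\in M$ have torsion $T$, so that $\deg T=O(\eps m)$, and let $I=F/T$. Since $\Hom(F,IK)=H^0(K)$, we have
\begin{equation}\label{higgs}
\Hom(F,FK)=H^0(K)\oplus\Hom(F,TK),\qquad \Ext^1(F,TK)\subseteq\Ext^1(F,FK).
\end{equation}

\begin{lemma}\label{bounds}
\begin{enumerate}
\item If $A,B$ are pure of dimension one, then $\hom(A,B)=O(\|A\|_-\|B\|_+)$ and $\ext^1(A,B)=O(\|A\|\,\|B\|)$.
\item If $B$ is small, then $\hom(F,B)=O(\sqrt\eps\,m\|B\|_+)$.
\item Let $Q_1\subseteq TK$ be such that $T'=TK/Q_1$ has slopes $\le c_0$. The kernel of $\Ext^1(F,Q_1)\to\Ext^1(F,FK)$ has dimension $O(\eps m\|Q_1\|)$, and it is zero if $T'$ is negative.
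\end{enumerate}
\end{lemma}

\begin{proof}
A pure sheaf $A$ needs at most $\deg A$ generators at each point. Restricting $B$ to a general curve in $|H|$ therefore gives
\[ \hom(A,B)\le\hom(A,B(-H))+\deg A\deg B. \]
For semistable $A,B$, repeat this until the slope of the target is less than $\nu(A)$. Summing over Harder--Narasimhan factors gives the bound on $\hom$. The bound on $\ext^1$ follows from Serre duality and $\chi(A,B)=-[A]\cdot[B]$.

An ideal of colength at most $n$ needs at most $\sqrt{2n}+1$ local generators. So $F$ needs $O(\sqrt\eps\,m)$, by Lemma \ref{gap}. The finite length part of $B$ has length at most $\|B\|_+$, and $F$ has no nonzero maps to small negative sheaves. The same argument now proves (2).

By (\ref{higgs}), the kernel in (3) is the image of $\Hom(F,T')$, which vanishes if $T'$ is negative. Let $A$ be the image of $F$ in $T'\otimes\Hom(F,T')^\vee$. Its slopes are $\le c_0$. Adding one map $F\to T'$ at a time and applying Lemma \ref{gap} at each step, we find $\deg A=O(\eps m)$. So $A$ is positive and $\|A\|=O(\eps m)$. The map $\Hom(F,T')\to\Ext^1(F,Q_1)$ factors through $\Ext^1(A,Q_1)$, and (1) applies.
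\end{proof}

\begin{proposition}\label{rational}
The derived structure on $M$ is trivial, and $M$ is a local complete intersection of pure dimension $2n$ with rational singularities.
\end{proposition}

\begin{proof}
Formally at $F$, the space $M$ is the zero locus of a Kuranishi map from $\Ext^1(F,F)_0$ to $\Ext^2(F,F)_0$, whose leading term is the Yoneda square. By (\ref{higgs}) the dual of the target is $\Hom(F,TK)$. The quadric attached to $\phi\in\Hom(F,TK)$ has the same rank as
\[ [\phi,-]:\Ext^1(F,F)\to\Ext^1(F,FK). \]
Let $S\subseteq\Hom(F,TK)$ be a nonzero subspace. Choose $\phi\in S$ whose image $Q$ has the largest possible degree $j$, and let $G=\ker\phi$. We will show that
\begin{equation}\label{goal}
\dim S=O(\sqrt\eps\,mj),\qquad \rk[\phi,-]\ge cmj.
\end{equation}
Lemma \ref{quadrics} then applies. The quadrics form a regular sequence, so $M$ has the expected dimension $2n$ at $F$, and they cut out its tangent cone. This cone has rational singularities, and hence so does $M$, by deformation to the tangent cone and \cite{El}.

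The sheaf $Q$ is positive, and subsheaves of $TK$ have $\nu\le c_0/2$. Let $Q_1/Q$ be the part of $TK/Q$ with slopes $>c_0$, and let $T'=TK/Q_1$. Then
\[ c_0\deg(Q_1/Q)\le\theta(Q_1/Q)\le\theta(Q_1)\le\tfrac12c_0\left(j+\deg(Q_1/Q)\right). \]
It follows that $\|Q\|$, $\|Q_1\|$, and $\|Q_1/Q\|$ are all $O(j)$.

Let $\psi\in S$. At each generic point of the support of $T$, the image of $\phi+t\psi$ for general $t$ has the same length as the image of $\phi$. Thus $\psi(G)\subseteq Q$ at these points, and so $\psi(G)\subseteq Q_1$ because $T'$ is pure. Therefore $\dim S\le\hom(Q,T')+\hom(F,Q_1)$, and Lemma \ref{bounds} gives the first half of (\ref{goal}).

Define the quotient $F'$ of $F$ by $F'K=FK/Q_1$. If $\eta\in\Ext^1(F,F)$ comes from $\Ext^1(F',F)$, then $\eta\phi=0$. So the rank of $[\phi,-]$ is at least that of the composition
\[ \Ext^1(F',F)\to\Ext^1(F',Q)\to\Ext^1(F,Q)\to\Ext^1(F,Q_1)\to\Ext^1(F,FK). \]
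The second space has dimension at least $-\chi(F',Q)=\omega\cdot[Q]/r+O(j^2)$. The kernels of the last three maps have dimension at most $\hom(Q_1,QK)$, $\hom(F,Q_1/Q)$, and $O(\eps mj)$, so they are $O(\sqrt\eps\,mj)$ by Lemma \ref{bounds}. It remains to bound the cokernel of the first map. By Serre duality its dimension is the rank of the connecting map
\begin{equation}\label{connecting}
\Hom(G,F'K)\to\Ext^1(Q,F'K).
\end{equation}

Let $B\subseteq T'$ be the part with slopes $>-1$, so that $\|B\|=O(\eps m)$. The rank of (\ref{connecting}) is at most
\[ \hom(G,IK)+\hom(G,T'/B)+\ext^1(Q,B). \]
The first term is at most $h^0(K+\Gamma)=O(j^2)$, for an effective divisor $\Gamma$ of degree at most $j$. The third is $O(\eps mj)$.

For the second, let $A$ be the image of $G$ in a sum of copies of $T'/B$, adding one map at a time. An extension of $Q$ by $A$ is a quotient of $F$. At each step, (\ref{positive}) therefore gives $\deg A\le-\theta(A)<\theta(Q)=O(j)$. Once all maps are included, $\hom(G,T'/B)=\hom(A,T'/B)$ and $\|A\|_-=O(j)$. This term is thus $O(\eps mj)$ as well. Since $j=O(\eps m)$, the second half of (\ref{goal}) follows.
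\end{proof}

\begin{proposition}\label{codim}
The complement of $X^{[n]}\cap M$ has codimension at least two in both $X^{[n]}$ and $M$.
\end{proposition}

\begin{proof}
A small negative quotient of $I_W$ is the ideal of $W\cap\Gamma$ in a curve $\Gamma$ of degree $j=O(\eps m)$. Negativity forces $W\cap\Gamma$ to have length at least $cmj$. Away from codimension two, $W$ has at least $n-1$ distinct points, and curves of degree $j$ depend on $O(j^2)$ parameters. This proves the claim for $X^{[n]}$.

Suppose that $M$ has a subvariety $\Sigma$ of codimension at most one parametrizing sheaves with torsion. Since $M$ is normal, it is smooth at a general $F\in\Sigma$. Let $T_1$ be the first Harder--Narasimhan factor of $T$, of degree $j$. These subsheaves form a flat family on $\Sigma$ near $F$, so the tangent space of $\Sigma$ lies in the kernel of $\Ext^1(F,F)\to\Ext^1(T_1,F/T_1)$. This map also kills $H^1(\Oo_X)$, so its rank is at most one. Its Serre dual is
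\[ \Ext^1(F/T_1,T_1K)\to\Ext^1(F,T_1K)\to\Ext^1(F,FK). \]
The source has dimension at least $\omega\cdot[T_1]/r-O(j^2)$. The first kernel has dimension at most $\hom(T_1,T_1K)$. This is $O(j^2)$ by Lemma \ref{bounds}(1), applied after twisting by a power of $H$ to make $\nu(T_1)$ bounded. By Lemma \ref{bounds}(3), the second kernel is zero if $\nu(T_1)\le-c_0$ and has dimension $O(\eps mj)$ otherwise. The rank is therefore at least $cmj$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stack}]
By Propositions \ref{rational} and \ref{codim}, determinant line bundles have the same sections on $M$ and on $X^{[n]}$. Also $K_M=\lambda(K-\Oo_X)$, because $K_{X^{[n]}}=K_n$. Thus $\Ll\otimes K_M^{-1}$ is nef by Proposition \ref{proper}.

It is also big. Indeed, we can write $L-K=rP+P'$ with $P'$ ample and $P$ a multiple of $H$ with $h^0(P)\ge n$. Then $P'_n$ is big, and $P_n\otimes E$ has the sections $\Lambda^nH^0(P)\neq0$. Since $M$ has rational singularities, Kawamata--Viehweg vanishing on a projective resolution gives $H^i(M,\Ll)=0$ for $i>0$. Proposition \ref{strata} completes the proof.
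\end{proof}

\section{Verlinde Series with Insertions for the Affine Plane}\label{sec:plane}

In this section we compute the integrals over Hilbert schemes that arise from Proposition \ref{strata}. The method is the $qq$-character equation of Nekrasov \cite{Ne}. Its leading order, in cohomology, is also used in \cite{LLS}.

Let $\mathcal W\subseteq X^{[n]}\times X$ be the universal subscheme, and let $\psi^k$ denote the Adams operations. For $\gamma\in H^*(X)$, define
\[ b_k(\gamma)=k^{-2}\int_X\gamma\,\psi^k(\ch\Oo_{\mathcal W}\cdot\td X),\qquad \varphi(x;\gamma)=-\sum_{k\ge1}\frac{x^k}k\,b_k(\gamma). \]
For a class $\beta$ in $K(X)$, or a family of such classes, Riemann--Roch gives
\begin{equation}\label{lambda}
\ch\Lambda_{-1}\beta^{[n]}=\exp\Big(-\sum_k b_k(\psi^k\ch\beta)/k\Big),
\end{equation}
read degree by degree in $\beta$. We take expectations and cumulants with respect to
\[ \langle\,\cdot\,\rangle=\V_{X,L,r}(z)^{-1}\sum_nz^n\int_{X^{[n]}}(\,\cdot\,)\ch(L_n\otimes E^r)\td X^{[n]}. \]

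Set $\kappa=(1-y)^{r+1}$ and $D=x\,\partial/\partial x$. Define $\rho=\frac x{1-x}+O(y)$ in $\Q[\frac x{1-x}][[y]]$, together with $u,v,Y$, by
\[ u=y\rho,\qquad v=1/\rho,\qquad x=\frac\kappa{(1+u)(1+v)},\qquad Y=\frac{v(1+u)^r}{1+v}. \]
A tilde denotes the exchange of $u$ and $v$, and a prime denotes evaluation at a second variable $x'$. We have $Y\tilde Y=-zx^{1-r}$, and $Y=\tilde Y$ is equation (\ref{roots}). Hence
\begin{equation}\label{S}
Y-\tilde Y=R_0\,\frac x\kappa\,(v-u)\prod_{l=1}^{r-1}(1-u\rho_l)(1-v\rho_l),\qquad R_0=\frac{(-1)^ry}{\rho_1\cdots\rho_{r-1}}=1+O(y).
\end{equation}

\begin{proposition}\label{cumulants}
Let $\gamma,\gamma'$ be linear combinations of divisor classes and the point class. Then
\[ \langle\varphi(x;\gamma)\rangle=\int_X\gamma\,(\varphi_0+L\,z\partial_z\varphi_0+K\varphi_1), \]
the covariance of $\varphi(x;\gamma)$ and $\varphi(x';\gamma')$ is $\varphi_2\int_X\gamma\gamma'$, and all higher cumulants of such classes vanish. The universal series $\varphi_i$ vanish at $x=0$ and satisfy, with $\eta=\log(Y/(1-x))$,
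\begin{gather*}
D^2\varphi_0=-\eta,\qquad z\partial_zD\varphi_0=\log(1+u),\qquad DD'\varphi_2=\log(1-u/v'),\\
D\varphi_1=\tfrac12\eta-\tfrac12\log(1-u/v)-\sum_l\log(1-u\rho_l).
\end{gather*}
\end{proposition}

\begin{proof}
By \cite[Section 4]{EGL}, the cumulants are universal linear functions of intersection numbers, so we may assume that $X$ is toric. Localization then writes them as sums of cumulants for $\C^2$.

Let $q=e^{\epsilon_1}$ and $t=e^{\epsilon_2}$ be the weights of the coordinates, so that $K=\epsilon_1+\epsilon_2$. For a partition $\mu$, let $B_\mu$ be the character of $\Oo_W$ and set $I_\mu=1-(1-q)(1-t)B_\mu$. The fixed point $\mu$ has weight $z^{|\mu|}(\det B_\mu)^r/\Lambda_{-1}T^*_\mu$. The line bundle $L$ only replaces $z$ with $ze^L$, and $\varphi(x;\gamma)$ restricts to $\gamma\log\Lambda_{-x}B_\mu$.

Every cumulant of $\log\Lambda_{-x}B_\mu$ is $(\epsilon_1\epsilon_2)^{-1}$ times a power series in $\epsilon_1,\epsilon_2$ \cite[Section 2.5]{GM}. Write the mean as $(\varphi_0+K\varphi_1+\cdots)/\epsilon_1\epsilon_2$ and the covariance as $(\varphi_2+\cdots)/\epsilon_1\epsilon_2$. Summing over the fixed points of $X$ gives the first assertion, since a product of three classes $\gamma$ vanishes.

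Let $\mathcal Y_\mu(x)=\Lambda_{-x}I_\mu$. Adding a box of weight $w$ to $\mu$ gives a partition $\mu^+$ with
\[ T^*_{\mu^+}-T^*_\mu=w^{-1}I_\mu+qtw\,I_{\mu^+}^\vee. \]
The ratio of their weights is therefore the value at $x=1/w$ of $zx^{1-r}/\big(qt\,\mathcal Y_\mu(x)\mathcal Y_{\mu^+}(x/qt)\big)$. It follows that the poles on $\C^*$ of
\begin{equation}\label{qq}
\langle\mathcal Y(x/qt)\rangle-\frac z{qt}\,x^{1-r}\langle1/\mathcal Y(x)\rangle
\end{equation}
cancel in pairs. Modulo terms of order two in $\epsilon_1,\epsilon_2$, we have
\[ \langle\mathcal Y^{\pm1}\rangle=\big((1-x)e^{\eta_0+K\eta_1}\big)^{\pm1},\qquad \eta_0=-D^2\varphi_0,\qquad \eta_1=\tfrac12D\eta_0-D^2\varphi_1. \]

Let $\mathcal R$ be the space of series in $z$ whose coefficients are polynomials in $1/(1-x)$ vanishing at $x=0$ and $x=\infty$. It contains $\eta_0$, $\eta_1$, and the coefficients in $x'$ of $\eta_2=-D^2D'\varphi_2$. If $1-x$ times such a polynomial is regular at $x=1$, then the polynomial is zero. By induction on the power of $z$, each of the three regularity conditions below has at most one solution in $\mathcal R$.

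The solutions we propose lie in $\mathcal R$, because their coefficients are polynomials in $\rho$ vanishing at $\rho=0,-1$. To check the conditions, we use that symmetric power series in $u,v$ are regular at $x=1$, and that
\[ D=\frac{(1+u)(1+v)}{v-u}\,(u\partial_u-v\partial_v). \]

\emph{The leading order.} With $\eta_0=\eta$, the leading term of (\ref{qq}) is $Y+\tilde Y$, which is regular.

\emph{The coefficient of $K$.} This is $\eta_1(Y-\tilde Y)-DY-\tilde Y$. Take
\[ \eta_1=D\Big(\tfrac12\log(1-u/v)+\sum_l\log(1-u\rho_l)\Big). \]
Then $\eta_1+\tilde\eta_1=D\log(Y-\tilde Y)-1$ by (\ref{S}), and the expression becomes
\[ \tfrac12(\eta_1-\tilde\eta_1)(Y-\tilde Y)-\tfrac12(D+1)(Y+\tilde Y). \]
This is regular, since $(v-u)(\eta_1-\tilde\eta_1)$ is a symmetric power series.

\emph{The covariance.} Multiply the weight of $\mu$ by $\exp(sD'\log\Lambda_{-x'}B_\mu)$. The second term of (\ref{qq}) acquires the factor $\exp(sx'/(x'-x))$. The coefficient of $s$ at leading order is
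\[ \eta_2Y+\Big(\frac{x'}{x'-x}-\eta_2\Big)\tilde Y. \]
Take $\eta_2=-D\log(1-u/v')$. Since $v'(1-u/v')(1-v/v')=\kappa/x'-\kappa/x$, this expression is $\eta_2Y+\tilde\eta_2\tilde Y$, which is regular.

Finally, $D'\log\Lambda_{-x'}B_\mu=|\mu|$ at $x'=\infty$, where $v'=-1$. This gives $z\partial_zD\varphi_0$.
\end{proof}

\section{Verlinde Series for Surfaces with a Canonical Curve}\label{sec:curve}

Assume now that $H^1(\Oo_X)=0$, and let $\varpi\in H^0(K)$ cut out a smooth connected curve $\iota:C\to X$. Its genus is $K^2+1$, and $N=K|_C$ is a theta characteristic with $h^0(N)=p_g-1\equiv\chi(\Oo_X)\pmod2$.

We first show that only vector bundles on $C$ contribute to Proposition \ref{strata}. The spinor complex in the proof is familiar from the construction of square root Euler classes \cite{PV,OT}.

\begin{lemma}\label{pfaffian}
Let $\NN$ be an open substack of finite type in the derived stack of pure one-dimensional sheaves, and let $\BB\subseteq\NN$ parametrize vector bundles $V$ on $C$. In the Grothendieck group of coherent sheaves on $\NN$,
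\[ [\Oo_\NN]=(-1)^{h^0(\End V\otimes N)}[\Pp], \]
where $\Pp$ is a line bundle on $\BB$ with $\Pp^2\simeq\det R\Gamma(C,\End V\otimes N)$.
\end{lemma}

\begin{proof}
Each component of the derived Picard stack is a gerbe over $\Spec\Sym(H^0(K)[1])$. Pulling back $\varpi$ by the determinant gives a function $\xi\in H^{-1}(\NN,\Oo_\NN)$. The derivative of the determinant is the trace \cite{STV}. Hence the value of $d\xi$ on a family $T$ is $\varpi\cdot\mathrm{id}\in\Hom(T,TK)$, and its zero locus is $\BB$, scheme-theoretically. The stack $\BB$ is smooth, and its normal complex in $\NN$ is $R\Gamma(C,\End V\otimes N)$, which has rank zero.

The stack $\NN$ is the quotient of a quasi-affine derived scheme by a reductive group. By Jouanolou's construction, some affine bundle over it is the quotient of an affine derived scheme. By homotopy invariance \cite{Th} we may replace $\NN$ with this bundle. Since the group is reductive, $\NN$ is then the derived zero locus of a section $s$ of a vector bundle $\mathcal B^\vee$ on a smooth stack $\mathfrak A$. Moreover $\xi$ is represented by a section of $\mathcal B$ with $\langle s,\xi\rangle=0$.

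Now $\Oo_\NN$ is the Koszul complex $(\Lambda^\bullet\mathcal B,\iota_s)$. By the spectral sequence of a double complex, its class is the alternating sum of the homology of the two-periodic complex $(\Lambda^\bullet\mathcal B,\iota_s+\xi\wedge)$. Here the differential is Clifford multiplication by the isotropic section $(s,\xi)$ of $\mathcal B^\vee\oplus\mathcal B$. This section cuts out $\BB$, which has codimension $\rk\mathcal B$ in $\mathfrak A$. Its derivative therefore embeds the normal bundle $\mathcal N$ as a maximal isotropic subbundle.

The two-periodic complex is exact away from $\BB$. Filtering by powers of the ideal of $\BB$ turns it into $\Sym\mathcal N^\vee\otimes\Lambda^\bullet\mathcal B$. This is a Koszul complex, because $\Lambda^\bullet\mathcal B$ is locally free of rank one over $\Lambda^\bullet\mathcal N$. The homology is thus the line $\Pp\subseteq\Lambda^\bullet\mathcal B|_\BB$ of pure spinors annihilated by $\mathcal N$. This line has parity $\dim(\mathcal N\cap\mathcal B)$ and square $\det\mathcal N\otimes\det\mathcal B$. Since $\mathcal N\to\mathcal B^\vee$ represents the normal complex, the lemma follows.
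\end{proof}

For $V$ of rank $j$, set $U=V^\vee\otimes N^{-j}$, and let $\Bun_{j,d}$ be the stack of such $U$ of degree $d$. Applying the lemma to a large enough $\NN$, we may take $\Pp$ to be defined on all of $\Bun_{j,d}$. The sign in the lemma is locally constant. On a sum of line bundles, Riemann--Roch and Serre duality give
\begin{equation}\label{sign}
h^0(\End V\otimes N)\equiv j\chi(\Oo_X)+(j-1)d\pmod2.
\end{equation}

For $f=\sum f_kx^k$, write $\Ind f(U)=\sum f_k\,R\Gamma(C,\psi^kU\otimes N)$. A symmetric function $g(x_1,\dots,x_j)$ defines a class $g(U_o)$, by substituting the $K$-theoretic Chern roots of the fiber of $U$ at a point $o\in C$.

\begin{theorem}[{\cite[Theorem 2.15 and Remark 2.5]{TW}}]\label{TW}
Let $k\ge1$ and $f\in x\,\C[[x,z]]$. Let $g$ be a symmetric power series in $x_1,\dots,x_j$ over $\C[[z]]$, multiplied by an integer power of $x_1\cdots x_j$. Then
\begin{multline*}
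\sum_d(-1)^{jd}z^d\,\chi\left(\Bun_{j,d},\ \Pp\otimes(\det\Ind U)^{-k}\otimes e^{-\Ind f(U)}\otimes g(U_o)\right)\\
=\sum_{\{x_1,\dots,x_j\}}g(x_1,\dots,x_j)\left(\frac{\prod_i(k+D^2f(x_i))}{\prod_{i\ne l}(1-x_i/x_l)}\right)^{K^2},
\end{multline*}
where the sum is over $j$-element subsets of the $k$ solutions of $x^ke^{Df(x)}=-z$ that vanish at $z=0$.
\end{theorem}

This is the graded form of the index formula for $GL_j$, in which the degree $d$ component has sign $(-1)^{(j-1)d}$. The factor $\Pp$ cancels the usual shift of the level. Only terms of degree $kd$ in $x$ contribute on $\Bun_{j,d}$, so the remaining factor $(-z)^d$ amounts to rescaling $x$ by $(-z)^{1/k}$.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{stack}, Proposition \ref{strata}, and Lemma \ref{pfaffian}, the dimension is a signed sum of Euler characteristics of $\Pp\otimes\Ll_Z$. These are taken over products of $X^{[n']}$ with stacks of small negative bundles $V$ on $C$. Here $F'=\iota_*V$ and $F''=I_W(-jC)$, and (\ref{RR}) reads
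\[ n=n'+d+\tfrac12j(j+1)K^2. \]
By duality on $C\subseteq X$ and Serre duality,
\[ \TT^-=R\Gamma(C,U\otimes N\otimes I_W|_C),\qquad (\TT^+)^\vee=R\Gamma(C,U\otimes N^2\otimes I_W|_C), \]
where the restrictions are derived. In particular $\rk\TT^-=d$.

\emph{Step 1: removing the negativity condition.} Consider a Harder--Narasimhan stratum of $\Bun_{j,d}$ on which the positive part $V'\subseteq V$ has rank $j'>0$. Scale $V'$ with weight $-1$ on its center. The symmetric algebras coming from $\Ll_Z$ and from this stratum have weights $\ge0$. The determinant coming from the stratum has weight $-\chi(V'^\vee\otimes V/V')$, and $\Pp$ has weight $\chi(V'^\vee\otimes V/V'\otimes N)$. These two weights add up to $O(jj')$. The weight of $\Ll\otimes\det\TT^-$ is
\[ \theta(V')-\chi(V')+O(jj')\ge j'\,\omega\cdot K/r+O(jj'). \]
Since $j=O(\delta m)$, the total is positive and the stratum contributes nothing. We may therefore integrate over all of $\Bun_{j,d}$, and sum over all $d$.

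\emph{Step 2: integrating over the Hilbert scheme.} Set $p=(r+1)j$, $L'=L-pK$, and $\beta=\iota_*(U\otimes(N\oplus N^2))$. Up to numerical equivalence,
\[ \Ll\otimes\det\TT^-=L'_{n'}\otimes E^r\otimes(\det\Ind U)^{1-r}\otimes(\det U_o)^{L\cdot K-r(j+1)K^2}. \]
The symmetric algebra in $\Ll_Z$ has class $\Sym R\Gamma(X,\beta)\otimes\Lambda_{-1}\beta^{[n']}$.

By Adams--Riemann--Roch, each graded piece of this class is a polynomial in complexes $R\Gamma(C,\psi^kU\otimes\gamma)$, with $\gamma$ pulled back from $C\times X^{[n']}$. The index of such a product can be computed by first pushing forward along $\Bun_{j,d}$ \cite[Definition 1.6]{TW}. It therefore depends on each $\gamma$ only through $\ch\gamma$, and we may integrate over $X^{[n']}$ in cohomology. With $P_k=\sum_ix_i^k$, and using $H^3(X,\Q)=0$, we have
\begin{align*}
\psi^k\ch\beta&=2kP_k\,[C]+\left(2k\Ind\psi^kU+2k^2K^2P_k\right)[\mathrm{pt}],\\
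\Sym R\Gamma(X,\beta)&=\exp\sum_k\left(2\Ind\psi^kU/k^2+K^2P_k/k\right).
\end{align*}

Apply (\ref{lambda}) and Proposition \ref{cumulants} with the line bundle $L'$, and include the sign (\ref{sign}). The generating series of the rank $j$ contributions is then
\[ (-1)^{j\chi(\Oo_X)}z^{j(j+1)K^2/2}\,\V_{X,L',r}(z) \]
times the left side of Theorem \ref{TW}, with $k=r-1$, $Df=2\log Y$, and
\[ g=\prod_i\frac{x_i^{L\cdot K-r(j+1)K^2}(1+u_i)^{2L'\cdot K}}{\big(Y_i\,(1-u_i/v_i)\prod_{l=1}^{r-1}(1-u_i\rho_l)^2\big)^{K^2}}\ \prod_{i,i'}(1-u_i/v_{i'})^{2K^2}. \]
Here $u_i,v_i,Y_i$ are the values of $u,v,Y$ at $x_i$.

\emph{Step 3: evaluating the index.} The equation in Theorem \ref{TW} is $x^{r-1}Y^2=-z$, that is, $Y=\tilde Y$. Its solutions correspond to $\rho_1,\dots,\rho_{r-1}$. The sum is therefore over subsets $J\subseteq\{1,\dots,r-1\}$ of size $j$, with $u_i=y\rho_i$ and $v_i=1/\rho_i$. Ranks $j\ge r$ contribute nothing, and bundles of rank $j<r$ are small. It remains to identify the term indexed by $J$ with $\Phi_J$.

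Set $\alpha_i=(1+u_i)/(1+v_i)$ and $C_r=\prod_l(1+u_l)^{-1}$. The definitions and (\ref{S}) give
\begin{gather*}
x_i(1+u_i)^2=\kappa\alpha_i,\qquad \alpha_i^{r+1}=y/v_i^2,\qquad Y_i^2=-zx_i^{1-r},\\
1-x_i/x_l=-(x_iv_l/\kappa)(1-u_i/v_l)(1-v_i/v_l),\\
r-1+D^2f(x_i)=\frac{D(Y-\tilde Y)(x_i)}{Y_i}=\frac{R_0}{Y_i}\prod_l(1-u_i/v_l)\prod_{l\ne i}(1-v_i/v_l).
\end{gather*}
Dividing (\ref{S}) by $x$ and setting $v=-1$ gives $(1-y)^r=R_0\prod_l(1+y\rho_l)(1+\rho_l)$. Raising this to the power $r+1$ and using (\ref{roots}), we find
\[ R_0=(1-y)^{r(r+1)/2}C_r^{r+1}. \]
Finally, (\ref{verlinde}) gives $\V_{X,L',r}=\V_{X,L,r}\cdot(1-y)^{-pL\cdot K+p(p+1)K^2/2}\,C_r^{-pK^2}$.

Substituting these identities, the term indexed by $J$ is
\begin{equation}\label{term}
\V_{X,L,r}(z)\cdot(-1)^{j\chi(\Oo_X)}\Big(\prod_{i\in J}\alpha_i\Big)^{L\cdot K}\Big(\Pi_J\prod_{i\in J,\ l\notin J}\frac{1-v_i/v_l}{1-u_i/v_l}\Big)^{K^2},
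\end{equation}
where
\begin{align*}
\Pi_J&=(-1)^jz^{j(j-1)/2}(1-y)^{p(p+1)/2}\,C_r^{-p}R_0^j\,\kappa^{j(j-1)}\prod_{i\in J}(\kappa\alpha_i)^{-p}v_i^{1-j}\\
&=(-y)^{-j(j+1)/2}\prod_{i\in J}v_i^{j+1}.
\end{align*}
In the second line the powers of $1-y$ and of $C_r$ have cancelled.

On the other hand, replacing $\rho_i$ with $\rho_i^*$ exchanges $u_i$ and $v_i$. Doing this for all $i\in J$ has the following effect on the factors of $\Phi$:
\begin{enumerate}
\item For $i\in J$, the factor $(1+u_i)^{r+1}/(1-u_i/v_i)$ changes sign, by (\ref{roots}).
\item For $i\in J$, the factor $(1+u_i)^{-1}$ is multiplied by $\alpha_i$.
\item For $i,l\in J$, the factor $1-y\rho_i\rho_l$ is multiplied by $-v_iv_l/y$. The product of these over $i\le l$ is $\Pi_J$.
\item For $i\in J$ and $l\notin J$, the factor $1-y\rho_i\rho_l=1-u_i/v_l$ becomes $1-v_i/v_l$.
\end{enumerate}
Hence (\ref{term}) equals $\Phi_J$, completing the proof.
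\end{proof}

We have not tried to optimize $\eps$, and we do not know whether Theorem \ref{main} persists until $n$ is close to $\chi(L)/r^2$. In that range walls of higher rank can occur, and the estimates of Section \ref{sec:sections} no longer apply. Theorem \ref{stack} and Proposition \ref{strata} need no hypothesis on the canonical system. It would be interesting to evaluate the resulting sum for every surface with $p_g>0$, presumably in terms of Seiberg--Witten invariants.

\end{document}
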